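\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tn}[1]{\langle #1\rangle}

\title{The maximum number of mutually orthogonal\\ cyclic cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $\ell$-cycle systems of $K_n$ are {\em orthogonal} if a cycle of one never has two edges in common with a cycle of the other. Let $\mu'(\ell,n)$ be the largest size of a set of mutually orthogonal cyclic $\ell$-cycle systems of order $n$. Burgess, Cavenagh and Pike proved that $\mu'(\ell,n)=\Omega(n/\ell^2)$ for even $\ell$ and $n\equiv 1\pmod{2\ell}$, and asked whether their upper bound $\mu'(\ell,n)\leq n-3$ is ever attained.

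We show that there is an absolute constant $C$ such that, for $n\geq \ell^C$, we have $\mu'(\ell,n)=n-3$ if and only if $\ell\geq 4$ and $n\equiv 1\pmod{2\ell}$. We also show that $\mu'(\ell,n)\geq\lfloor c\min\{n,N^2\}\rfloor$ whenever $\ell\geq 4$ and $n=2\ell N+1$, where $c>0$ is absolute.
\end{abstract}

\textbf{Keywords and MSC Code:} Orthogonal cycle systems; cyclic cycle systems; difference methods; absorption. 05B30

\section{Introduction}

An {\em $\ell$-cycle system of order $n$} is a set of $\ell$-cycles whose edge sets partition the edges of $K_n$. For $n>1$, one exists exactly when $n$ is odd, $3\leq\ell\leq n$ and $2\ell$ divides $n(n-1)$ \cite{AG,Sajna}. Two systems are {\em orthogonal} if no cycle of the first has more than one edge in common with a cycle of the second. A system with vertex set $\Z_n$ is {\em cyclic} if it is invariant under translation. Following \cite{BCP}, we write $\mu(\ell,n)$ for the largest size of a set of mutually orthogonal $\ell$-cycle systems of order $n$, and $\mu'(\ell,n)$ for the largest size when the systems must be cyclic.

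Orthogonal pairs of cyclic systems can be obtained from Heffter arrays~\cite{Arch}, and orthogonal pairs with $\ell<10$ are studied in~\cite{KY}. Caro and Yuster~\cite{CY} showed that $\mu(\ell,n)$ tends to infinity with admissible $n$ when $\ell$ is fixed. Burgess, Cavenagh and Pike established the following bounds.

\begin{theorem}\label{old} {\rm \cite{BCP}}
For $n\geq 4$ we have $\mu(\ell,n)\leq n-2$ and $\mu'(\ell,n)\leq n-3$. If $\ell\geq 4$ is even and $n=2\ell N+1$, then
\[
\mu'(\ell,n)\geq
\begin{cases}
N/(4\ell-2)-1, & \mbox{if } \ell\equiv 0\pmod 4,\\
N/(24\ell-18)-1, & \mbox{if } \ell\equiv 2\pmod 4.
\end{cases}
\]
\end{theorem}

For $\ell=4$ and $N\geq 2$ they improved the lower bound to $(n-1)/2$. They knew of no case in which $\mu'(\ell,n)=n-3$, and asked for which parameters, if any, this happens. Later, Buratti and Pasotti~\cite{BP1,BP2} used Heffter spaces to treat odd $\ell$ as well. They obtain on the order of $N/\ell^3$ systems when $n=2\ell N+1$ is a prime power and $N$ is odd; these systems are cyclic when $n$ is prime.

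Our main result answers the question of \cite{BCP} once $n$ exceeds a fixed power of $\ell$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $\ell\geq 3$ and $n\geq\ell^C$, then
\[
\mu'(\ell,n)=n-3
\]
if and only if $\ell\geq 4$ and $n\equiv 1\pmod{2\ell}$.
\end{theorem}

A separate construction gives a bound with no restriction on the size of $n$.

\begin{theorem}\label{uniform}
There is an absolute constant $c>0$ such that, if $\ell\geq 4$ and $n=2\ell N+1$, then $\mu'(\ell,n)\geq\lfloor c\min\{n,N^2\}\rfloor$.
\end{theorem}

The lower bound of Theorem~\ref{old} is positive only if $N^2>n$. Throughout that range, Theorem~\ref{uniform} gains a factor of order $\ell^2$ and is best possible up to the value of $c$. Neither $C$ nor $c$ is computed here.

We prove Theorem~\ref{main} by absorption, in the framework of Delcourt and Postle~\cite{DP} and Keevash~\cite{Keevash}. The polynomial trade and the splitting and elimination operations of Section~\ref{Sec:absorb} are adapted from~\cite{Keevash}. Correcting the weights of blocks before a semi-random selection is an idea of Glock, K\"uhn, Lo and Osthus~\cite{GKLO}, and the selection is a variant of R\"odl's method~\cite{Rodl} with the standard equalizing deletions. The additional work lies in handling translation orbits and orthogonality, and in allowing $\ell$ to grow with $n$.

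Section~\ref{Sec:prelim} restates the problem as an exact covering problem. Section~\ref{Sec:gen} solves it with signed blocks, and Section~\ref{Sec:absorb} converts the signed solutions into an absorber. The $n-3$ systems are constructed in Section~\ref{Sec:exact} (Theorem~\ref{exists}), and Theorem~\ref{uniform} is proved in Section~\ref{Sec:long}. The upper bounds that complete Theorem~\ref{main} are in Section~\ref{Sec:conc}.

\section{Preliminary lemmas}\label{Sec:prelim}

In Sections~\ref{Sec:prelim}--\ref{Sec:exact} we assume that $\ell\geq4$ and $n\equiv1\pmod{2\ell}$. If the ``if'' part of Theorem~\ref{main} failed for every $C$, there would be a sequence of counterexamples with $n\to\infty$ and $\ell=n^{o(1)}$. We work along such a sequence. A quantity is {\em small} if it is at most $n^{o(1)}$, and $f\lesssim g$ means $f\leq n^{o(1)}g$. Implied constants do not depend on $\ell$ or $n$, and {\em whp} means with probability tending to $1$. We write $[a,b]$ for an interval of integers.

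Call the elements of $\Z_n$ {\em points} and those of $[1,n-3]$ {\em colours}. The {\em difference} of two distinct points $u,v$ is $\pm(u-v)$.

\begin{definition}
The following objects are all taken up to translation of their points.
\begin{itemize}
\item A {\em block} $(i;u_1,\dots,u_\ell)$ is a colour $i$ together with an $\ell$-cycle whose edges have distinct differences.
\item A {\em slot} $(i,\pm x)$ is a colour $i$ together with an edge of difference $\pm x$.
\item A {\em turn} $\tn{u,v,w}=\tn{w,v,u}$ is a path whose two edges have distinct differences. Its {\em span} is $\pm(u-w)$.
\item A {\em far pair} is a pair of vertex-disjoint edges.
\end{itemize}
Slots and turns are {\em cells}. Cells and far pairs are {\em features}. Two blocks {\em clash} if they have a common far pair, and a {\em packing} is a set of blocks no two of which have a common feature.
\end{definition}

A block contains $2\ell$ cells, and we identify it with this set when convenient. Writing $\tn{x,y}$ for $\tn{x,0,y}$, the turns are the edges of the graph $\Theta$ on $\Z_n\setminus\{0\}$ in which $x$ is adjacent to every $y\neq\pm x$.

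\begin{lemma}\label{reform}
If some packing covers every cell, then $\mu'(\ell,n)\geq n-3$.
\end{lemma}

\begin{proof}
The blocks of a given colour use each difference once, so their translates form a cyclic $\ell$-cycle system. If cycles of different colours had two common edges, their blocks would have a common turn or far pair.
\end{proof}

Families below may have repeated members. Consider a family whose members each consist of some points and at most one colour. The {\em load} of a colour is the number of members containing it. The {\em load} of a difference is the number of times it occurs between two points of a member, adjacent or not. The family is {\em sparse} if, for some constant $\varepsilon>0$, it has at most $n^{2-\varepsilon}$ members and all loads are at most $n^{1-\varepsilon}$. Sparseness is preserved by bounded unions and by repeating each member a small number of times.

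If one point or the colour of a feature is varied while the rest is fixed, the features obtained form a {\em line}. Each of them arises $O(1)$ times. A set of features is {\em thin} if, for some constant $\varepsilon>0$, it meets every line in at most $n^{1-\varepsilon}$ features. The features on a line share a colour or a difference, so the features of a sparse family of blocks or cells form a thin set.

We often use the following form of Chernoff's inequality. If $Z$ is a sum of independent random variables taking values between $0$ and $M$, and $\mathbb{E}Z\leq M$, then
\begin{equation}\label{chernoff}
\mathbb{P}(Z\geq M\log n)\leq n^{-\omega(1)}.
\end{equation}

A {\em template} is a small collection of {\em formal blocks} $(i;u_1,\dots,u_\ell)$. The entries of a formal block are distinct symbols, and formal blocks of the same template may share symbols. Some symbols, the {\em roots}, have prescribed values; the others are {\em free}. The {\em root part} of a formal block consists of the values of its roots.

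\begin{lemma}\label{template}
Consider a collection of templates whose root parts form a sparse family. Suppose that in each formal block the root points are distinct and the edges joining two roots have distinct differences.
\begin{enumerate}
\item[{\rm (i)}] The free symbols can be given values that turn the formal blocks into a sparse family of blocks.
\item[{\rm (ii)}] Suppose also that, for each free symbol $v$, in the union of the formal blocks containing $v$, distinct roots have distinct values and distinct edges joining two roots have distinct differences. Then, for any thin set $F$, we can further ensure that the formal features involving a free symbol have pairwise distinct values, none of them in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon$ witness the sparseness and the thinness. We assign values one at a time, colours first, and keep track of the loads of the assigned parts of all formal blocks. Call a load {\em heavy} if it exceeds $n^{1-\varepsilon/2}$. The sum of the loads is $\lesssim n^{2-\varepsilon}$, so the number of heavy loads is $\lesssim n^{1-\varepsilon/2}$. When assigning $v$, we forbid:
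\begin{enumerate}
\item[(a)] values that would increase a heavy load;
\item[(b)] values already used in the template and, if $v$ is a point, those with $2v=u+u'$ or $v-u=\pm(u'-u'')$ for assigned points $u,u',u''$ of the template;
\item[(c)] values that make a newly completed feature equal to a member of $F$ or to a feature completed earlier.
\end{enumerate}
By (a), all loads remain $O(n^{1-\varepsilon/2})$. A newly completed feature runs along a line as $v$ varies, so (c) forbids $\lesssim n^{1-\varepsilon/2}$ values. Thus only $o(n)$ values are forbidden in all. By (b), we obtain blocks, proving (i).

For (ii), it remains to compare two formal features completed by the same symbol $v$. If $v$ is a colour, they are slots on edges joining roots, and these have distinct differences. If $v$ is a point, suppose that translation by $g$ takes one feature to the other. When $g=0$ they are the same formal feature, since the symbols concerned have distinct values. When $g\neq 0$, both $v+g$ and $v-g$ are assigned points, contrary to (b).
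\end{proof}

\section{Generating admissible sets of cells}\label{Sec:gen}

A {\em vector} is an integer-valued function on the cells. We identify multisets of cells with vectors. For $x\neq 0$, put
\[
\partial z(x)=\sum_y z\tn{x,y}-\sum_i z(i,\pm x).
\]
A vector $z$ is {\em balanced} if $\partial z=0$ and its sum over the slots of each colour is divisible by $\ell$. It is {\em admissible} if it is balanced and, when $\ell=4$, its sum over the turns of each span is even.

Every block is admissible; note that opposite turns of a $4$-cycle have the same span. The set of all cells is also admissible. Indeed, $\Theta$ is $(n-3)$-regular, each colour has $(n-1)/2$ slots, and each span belongs to $n-3$ turns.

A family of vectors {\em generates} $z$ if $z$ is a combination of its members with coefficients in $\{0,1,-1\}$. Our aim is to generate all admissible subsets of a sparse set with one sparse family of blocks. We begin with the slots.

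\begin{lemma}\label{slots}
For each sparse multiset $Y$ of cells there is a sparse family of blocks such that every balanced $z$ with $|z|\leq Y$ agrees on the slots with a vector generated by the family.
\end{lemma}

\begin{proof}
Use Lemma~\ref{template}(i) to choose a block through each slot of $Y$. By adding or subtracting some of these, we may assume that $z$ has sum zero on each colour, at the cost of replacing $Y$ by a larger sparse multiset. Regard each colour $i$ also as a nonzero point. The slot part of $z$ is now generated by the vectors $(i,\pm x)-(i,\pm i)$, one for each slot $(i,\pm x)$ of $Y$.

For each such slot choose $y\notin\{0,-x,-i\}$ uniformly at random. For each $h\in\{x,i\}$, take the template with the four formal blocks
\[
(i;u_1,u_2,u_3,\dots,u_\ell),\qquad u_1\in\{0,h+y\},\quad u_2\in\{h,(h+y)/2\},
\]
where $u_3,\dots,u_\ell$ are common free symbols. In their alternating sum every slot cancels except those on the edges $u_1u_2$, which contribute $(i,\pm h)-(i,\pm y)$. Subtracting the two sums gives the required slot part. The root parts are slots of colour $i$ with differences $\pm h$, $\pm y$ and $\pm(h+y)/2$. By \eqref{chernoff} they form a sparse family whp, so Lemma~\ref{template}(i) applies.
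\end{proof}

An {\em alternating walk} is a closed walk $(w_1,\dots,w_{2r})$ in $\Theta$, identified with the vector
\[
\tn{w_1,w_2}-\tn{w_2,w_3}+\dots-\tn{w_{2r},w_1}.
\]
A family of walks is {\em sparse} if the multiset of its turns is sparse.

\begin{lemma}\label{walks}
For each sparse multiset $Y$ of turns there is a sparse family of alternating walks, of lengths $4$ and $8$, that generates every $z$ with $\partial z=0$ and $|z|\leq Y$.
\end{lemma}

\begin{proof}
Let the loads of $Y$ be at most $n^{1-\varepsilon}$, where $\varepsilon<1$. Put $m=\lceil n^{1-\varepsilon/2}\rceil$, $U_1=[1,m]$ and $U_2=[m+1,2m]$. For $x\neq 0$ and $j=1,2$, choose $\pi_j(x)\in U_j\setminus\{\pm x\}$ independently and uniformly. Take the following walks.
\begin{enumerate}
\item[(a)] The walk $(x,y,\pi_2(y),\pi_1(x))$, for each $\tn{x,y}$ in $Y$ and both orders of $x,y$.
\item[(b)] The walk $(a,b,a+1,b+1)$, whenever $a,a+1\in U_1$ and $b,b+1\in U_2$.
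\item[(c)] The walk $(a,b,2b,4b,b,a,2a,4a)$, once for each occurrence in (a) or (b) of a turn $\tn{a,b}$ with $a\in U_1$ and $b\in U_2$.
\end{enumerate}
Each new difference in (a) takes any given value with probability $O(1/m)$, and each random choice affects $O(n^{1-\varepsilon})$ walks. By \eqref{chernoff}, conditioning on $\pi_1$ when treating $\pi_2(y)-\pi_1(x)$, the loads from (a) are $O(m\log n)$ whp. Those from (b) are $O(m)$. The new differences in (c) are $\pm ja$ and $\pm jb$ with $j\in[1,4]$, so the whole family is sparse.

View $z$ as a multigraph with signed edges. Since $\partial z=0$, it decomposes into closed trails along which the signs alternate. Direct the positive edges along their trails and the negative edges against them. At every vertex the signs of the outgoing edges then sum to zero, as do those of the incoming edges. For each edge directed from $x$ to $y$, subtract the walk (a) with the sign of that edge. The terms $\tn{x,\pi_1(x)}$ and $\tn{y,\pi_2(y)}$ cancel, leaving a matrix on $U_1\times U_2$ with zero row and column sums.

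Such a matrix is an integer combination of the walks (b). Subtracting those with odd coefficients leaves $2z'$, where $z'$ is supported on $U_1\times U_2$ and $\partial z'=0$. The walk (c) equals $2\tn{a,b}-G(a)-G(b)$, where $G(a)=\tn{a,2a}-\tn{2a,4a}+\tn{4a,a}$. Taking it with coefficient $z'\tn{a,b}$ for all $a,b$ gives $2z'$, because the terms $G(a)$ and $G(b)$ cancel. There are at least $|z'\tn{a,b}|$ copies available.
\end{proof}

\begin{lemma}\label{generate}
For each sparse set $X$ of cells there is a sparse family of blocks that generates every admissible $L\subseteq X$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{slots} and~\ref{walks}, it suffices to generate the admissible vectors $z$ that are generated by a fixed sparse family $\cW$ of alternating walks of length at most $8$.

For $W\in\cW$, take a formal block $(i;w,0,w',u_4,\dots,u_\ell)$ for each edge $ww'$ of $W$, where $w$ is the end with odd index and $i,u_4,\dots,u_\ell$ are common free symbols. The root parts are the turns of $W$, so Lemma~\ref{template}(i) applies. In the alternating sum of these blocks, all cells cancel except those involving both $w$ and $w'$. If $\ell\geq5$ the sum is $W$, and we are done.

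Now let $\ell=4$. For a closed walk $V$ in $K_n$ and a point $m$, let $V^m$ be the sum of the turns $\tn{v,m,v'}$ over the edges $vv'$ of $V$, provided these turns are defined. We use alternating signs for members of $\cW$, and work modulo $2$ for other walks. The sum above is $W^0+W^{u_4}$. With two free points $u,u'$ we similarly obtain
\[
(W^0+W^u)-(W^u+W^{u'})+(W^{u'}+W^0)=2W.
\]
Hence, for any sparse family of alternating walks of bounded length, twice any vector that it generates is generated by a fixed sparse family of blocks. Together with Lemmas~\ref{slots} and~\ref{walks}, this shows:
\begin{quote}
$(*)$ For each sparse multiset $Y$, one sparse family of blocks generates $2z'$ for all balanced $z'$ with $|z'|\leq Y$.
\end{quote}

It remains to treat $z$ modulo $2$. A {\em move} is a template with formal blocks $(i;v,m,v',u)$ and $(i;v,m',v',u)$ for each edge $vv'$ of a closed walk $V$, where $i$ and $u$ are free. It has an even number of blocks, all of one colour, and their sum is $V^m+V^{m'}$ modulo $2$. Since $(V+t)^m=V^{m-t}$, a move also allows us to translate $V$.

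For each difference $\pm s$, fix the closed walk $P_s=(0,s/4,s/2,3s/4,s)$ and choose a random point $m_s$. For each $W\in\cW$, choose random points $o$ and $m$. Each choice is uniform, apart from $O(1)$ values excluded so that the walks and turns below are defined.

Modulo $2$, the edges of $W$ are the sum of the triangles $(o,w,w')$ over the edges $ww'$ of $W$. Dividing the sides of such a triangle into quarters cuts it into sixteen smaller triangles. Ten of these are translates of one another, as are the other six. The sum of all the smaller triangles is $W$ with each edge divided into quarters. An edge of difference $\pm s$, together with its four quarters, is a translate of $P_s$. Thus $W$ is, modulo $2$, the sum of the smaller triangles and one translate of some $P_s$ for each edge. Consequently $O(1)$ moves change $W^0$ to $W^m$, cancel the smaller triangles in pairs, and leave $\sum P_s^{m_s}$, summed over the spans of the turns of $W$.

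The differences in the root parts of these moves are those of the turns of $W$, quarters of their spans, and differences of the forms $(o-w)/4$, $m-v$ and $m_s-js/4$. Each $m_s$ affects $O(n^{1-\varepsilon})$ root parts, for some constant $\varepsilon>0$. By \eqref{chernoff} the root parts are sparse whp, and Lemma~\ref{template}(i) realizes all the moves by a sparse family of blocks.

Let $b$ be the sum of the blocks in the moves belonging to the walks used in $z$. Each span occurs an even number of times in these walks, as $z$ is admissible. So the terms $P_s^{m_s}$ cancel, and $z-b=2z'$ for a vector $z'$. We have $\partial z'=0$. Also, $z$ vanishes on slots and $b$ has an even number of blocks of each colour, so the sum of $z'$ on each colour is divisible by $4$. Thus $z'$ is balanced. It is bounded by a fixed sparse multiset, and $(*)$ finishes the proof.
\end{proof}

\section{Absorbers}\label{Sec:absorb}

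We first describe two templates, following \cite{Keevash}. Choose a prime $p$ with $\ell<p\leq 2\ell$, and take symbols $(j,t)$ for $j\in[0,\ell]$ and $t\in\Z_p$, those with $j=0$ being colours. A polynomial $f$ over $\Z_p$ determines the formal block whose entry in position $j$ is $(j,f(j))$. Let $\cT$ consist of the formal blocks given by polynomials of degree at most $2$, and $\cT'$ of those given by monic cubics. By interpolation, $\cT$ and $\cT'$ cover the same formal cells, once each. Any two members of $\cT\cup\cT'$ share at most three symbols.

To {\em exchange} a formal block $B$, identify it with a member of $\cT$ in a new copy of this structure, and replace it by the equal signed sum $\sum\cT'-\sum(\cT\setminus\{B\})$. For a cell $e$ of $B$, let $B^e$ be the member of $\cT'$ containing $e$. It shares with $B$ only the symbols of $e$.

To {\em split} a block $B$, take its entries as roots, exchange it, and then exchange each $B^e$. Write $B^{ee}$ for $(B^e)^e$, and call it the {\em near block} at $e$. Call a cell {\em new} if it involves a free symbol. The resulting signed sum equals $B$ and has the following property.
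\begin{enumerate}
\item[(S)] A cell $e$ of $B$ lies only in $B^{ee}$, which is positive and whose other cells are new. Every new cell lies in one block of each sign. Distinct new cells of near blocks lie in distinct negative blocks.
\end{enumerate}
The last assertion holds because the negative block containing a new cell of $B^{ee}$ belongs to the copy of $\cT$ used to exchange $B^e$, and shares at most three symbols with $B^{ee}$. We split $-B$ by reversing all signs.

Suppose that blocks $P$ and $Q$ have exactly one common cell $e$, and translate them to agree on $e$. To {\em eliminate} $P-Q$, exchange $P$, $P^e$ and $Q$, identify $P^{ee}$ with $Q^e$ so that the symbols of $e$ are fixed, and cancel these two terms. The resulting signed sum equals $P-Q$ and has the following property.
\begin{enumerate}
\item[(E)] The cell $e$ does not occur. Every other cell of $P$ lies in just one block, which is positive, and every other cell of $Q$ lies in just one block, which is negative. These blocks are distinct. Every new cell lies in one block of each sign.
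\end{enumerate}

In both templates, each formal block has at most three roots, and any two formal blocks share at most three symbols. Thus their formal far pairs are distinct and involve free symbols. In an elimination, no free symbol shares formal blocks with roots outside $e$ from both $P$ and $Q$; this is the purpose of the middle exchange. So both templates satisfy the extra hypothesis of Lemma~\ref{template}(ii).

\begin{lemma}\label{absorber}
Let $X$ be a sparse set of cells and $F$ a thin set of far pairs. There are a set $A$ of cells disjoint from $X$ and a sparse family $\cA$ of blocks with the following properties. No two blocks of $\cA$ clash, none has a far pair in $F$, and for every admissible $L\subseteq X$ some blocks of $\cA$ partition $A\cup L$.
\end{lemma}

\begin{proof}
Take each block from Lemma~\ref{generate} with both signs. Each admissible $L\subseteq X$ is then the signed sum of a subfamily, whose members we call {\em active}. We modify the family in four steps, independently of $L$, and preserve this property.

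\medskip\noindent{\bf Step 1.}
An {\em incidence} is a member of the family together with one of its cells. If a cell $e$ has $M\geq1$ incidences, place them at distinct vertices of a hypercube with fewer than $2M$ vertices. For each ordered pair $(a,b)$ of adjacent vertices, choose a block through $e$, called a {\em relay}, and add it with both signs. Place the incidence at $e$ of its negative copy at $a$, and that of its positive copy at $b$. By Lemma~\ref{template}(i), the enlarged family can be kept sparse.

The incidences at a vertex of a hypercube form a {\em class}. For each other cell of a relay, the two incidences of its copies also form a class. Every class has size $O(\log n)$.

Given $L$, the signs of the original active incidences at $e$ sum to $0$ or $1$; in the latter case ignore one positive incidence. Every vertex set $S$ of a hypercube has at least $\min\{|S|,|\overline S|\}$ boundary edges. By the max-flow min-cut theorem, edge-disjoint paths therefore pair the positive incidences with the negative ones. Direct the paths from positive to negative, and activate both copies of each relay along them. The signed sum is unchanged, and now every class has at least as many active positive incidences as active negative ones.

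\medskip
In the remaining steps we use Lemma~\ref{template}(ii), each time avoiding $F$, $X$ and all features of blocks constructed earlier. Each block will be used as a root $O(\log n)$ times, so all families remain sparse.

\medskip\noindent{\bf Step 2.}
Replace every member of the family by its splitting. The blocks from a splitting are active when the original member was. Each near block inherits the sign and the class of its incidence.

\medskip\noindent{\bf Step 3.}
For each positive near block $P$ and negative near block $Q$ in the same class, add the blocks obtained by eliminating $P-Q$. Then discard all negative near blocks. Given $L$, we can pair the active negative near blocks with distinct active positive ones in their classes, and replace each pair by its elimination.

\medskip\noindent{\bf Step 4.}
Let $f$ be a new cell of a discarded near block $Q$, and let $P_f$ be the positive block from the same splitting that contains $f$. By (S), the blocks $P_f$ are distinct and are not near blocks. For each negative block $Q'$ from Step 3 that contains $f$, add the blocks obtained by eliminating $P_f-Q'$, and discard $Q'$. Given $L$, at most one such $Q'$ is active. If one is, then $Q$ was active in Step 2, so $P_f$ is active and we can replace $P_f-Q'$ by its elimination.

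\medskip
Let $\cA$ be the final family, with signs forgotten. Its far pairs are distinct and avoid $F$. We claim that its negative blocks are disjoint from each other and from $X$. By (S) and (E), a cell of $X$, or one present before Step 2, lies in no remaining negative block. Any other cell lay in exactly one negative block when it was created. By (E), it enters a further negative block only if that first block is discarded. If this happens in Step 3, then the further negative blocks are discarded in Step 4, and their replacements avoid the cell. If it happens in Step 4, the cell enters at most one further negative block. This proves the claim.

Let $A$ be the union of the negative blocks. As vectors, $A+L$ is the sum of the active positive blocks and the inactive negative blocks. Since $A+L$ takes only the values $0$ and $1$, these blocks partition $A\cup L$.
\end{proof}

Taking $L=\emptyset$ shows that $A$ is sparse and admissible.

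\section{Sets of $n-3$ mutually orthogonal systems}\label{Sec:exact}

We first reserve a set $X$, together with some ways of using it to cover any other cell.

\begin{lemma}\label{reserve}
There is a sparse set $X$ of cells with $|\partial X(x)|\leq n^{1/2}\log n$ for all $x$, and for each cell $e\notin X$ there are $K=\lceil\ell^3\log n\rceil$ blocks through $e$, called {\em candidates}, whose other cells lie in $X$, such that:
\begin{enumerate}
\item[{\rm (i)}] two candidates for $e$ have no common feature other than $e$;
\item[{\rm (ii)}] the set $F$ of far pairs of all candidates is thin;
\item[{\rm (iii)}] for each $e\notin X$, the set $S_e$ of other cells having a candidate that shares a feature with a candidate for $e$ has size at most $n^{1/50}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each cell in $X$ independently with probability $\theta=n^{-1/1000}$. The two sums defining $\partial X(x)$ have the same binomial distribution. By Chernoff's inequality, whp $X$ is sparse and the bound on $\partial X$ holds.

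Build a block through $e$ by choosing its colour, if $e$ is a turn, and then its remaining points in cyclic order. Each choice completes at most five cells, which depend only on the chosen value and $O(1)$ earlier entries. For all but $O(1)$ values these cells are defined and distinct, and each cell arises for $O(1)$ values. So there are $\Omega(n)$ values giving pairwise disjoint sets of cells. By Chernoff's inequality and a union bound over $n^{O(1)}$ situations, whp there are always $\Omega(\theta^5n)$ values for which all these cells lie in $X$. Fix such an $X$.

Construct the candidates for $e$ in this way, independently for different $e$. At each step choose uniformly among the available values, omitting the small number that would violate (i) or the definition of a block.

Fix three positions of a block, counting the colour as a position, and prescribe their values up to translation. Suppose that $j$ of these positions lie outside the three occupied by $e$. There are $O(n^j)$ choices of $e$ and of the entries in these $j$ positions that give the prescribed values. For a given candidate, each has probability $O((\theta^5n)^{-j})$. By \eqref{chernoff}, whp every cell and every triple of points therefore lies in $\lesssim\theta^{-15}=n^{0.015}$ candidates. A line of far pairs fixes three points, so (ii) follows. So does (iii), since the candidates for $e$ have a small number of features.
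\end{proof}

Apply Lemma~\ref{absorber} to this $X$ and $F$, and let $\Gamma$ be the set of cells outside $A\cup X$. Call a block {\em good} if its cells lie in $\Gamma$ and its far pairs lie neither in $F$ nor in a block of $\cA$. The features excluded here form a thin set.

\begin{lemma}\label{weights}
The good blocks can be given weights $0\leq w(Q)\leq 2n^{2-\ell}$ so that $\sum_{Q\ni e}w(Q)=1+O(n^{-1/3})$ for every $e\in\Gamma$.
\end{lemma}

\begin{proof}
Complete $e\in\Gamma$ to a sequence $Q=(i;u_1,\dots,u_\ell)$ by choosing the other entries independently and uniformly. There are $(1+O(1/n))n^{\ell-2}$ completions, and each block through $e$ arises once. Every feature other than $e$ involves a random entry. By thinness, $Q$ is a good block with probability $1-O(n^{-\varepsilon})$, for some constant $\varepsilon>0$.

Let $z$ be a real-valued function on the cells, supported on $\Gamma$, with $\partial z=\partial\Gamma=-\partial X$. Write $\|z\|=\max|z|$, and give $z$ the value zero on degenerate slots and turns. Let $\alpha(x)$ and $\beta(i)$ be the means of $z(i,\pm x)$ over $i$ and over $x\in\Z_n$, respectively, and let $\gamma$ be their common mean. Then the mean of $z\tn{x,y}$ over $y$ is $\alpha(x)+O(\eta)$, where $\eta=\|z\|/n+n^{-1/2}\log n$. For $\ell\geq5$, define
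\[
\Phi_z(Q)=\sum_{f\in Q}z(f)-2\sum_{j=1}^{\ell}\alpha(u_{j+1}-u_j)-(\ell-1)\beta(i)+\ell\gamma .
\]
Up to $O(\ell\eta)$, the expectations of its ingredients are as follows.
\[
\begin{array}{c|c|c}
 & e=\tn{a,b} & e=(i,\pm a)\\ \hline
\sum z(f) & z(e)+2\alpha(a)+2\alpha(b)+(2\ell-5)\gamma & z(e)+2\alpha(a)+(\ell-1)\beta(i)+(\ell-2)\gamma\\
\sum\alpha & \alpha(a)+\alpha(b)+(\ell-2)\gamma & \alpha(a)+(\ell-1)\gamma\\
\beta & \gamma & \beta(i)
\end{array}
\]
In both cases $\mathbb{E}\Phi_z(Q)=z(e)+O(\ell\eta)$.

For $\ell=4$, let $\sigma(s)$ be the mean of $z\tn{x,x+s}$ over $x$. The only change to the table is that the turn opposite to $e=\tn{a,b}$ contributes $\sigma(a-b)$ instead of $\gamma$. We restore the conclusion by subtracting $\frac12\sum_{j=1}^4(\sigma(u_{j+1}-u_{j-1})-\gamma)$ from $\Phi_z(Q)$.

Since $|\Phi_z(Q)|=O(\ell\|z\|)$, adding $n^{2-\ell}\Phi_z(Q)$ to the weight of every good block changes the total weight at $e$ by
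\[
z(e)+O(\ell n^{-\varepsilon}\|z\|+\ell\eta).
\]
Start with all weights equal to $n^{2-\ell}$, and repeatedly make this correction with $z=\Gamma-\sum w(Q)Q$. This $z$ always satisfies $\partial z=\partial\Gamma$, and initially $\|z\|=O(n^{-\varepsilon})$. After a bounded number of corrections, $\|z\|\lesssim n^{-1/2}$ and every weight is $(1+o(1))n^{2-\ell}$.
\end{proof}

The next proof uses Freedman's inequality~\cite{Freedman}: a martingale with increments at most $B$ in absolute value and total conditional variance at most $V$ ever deviates by $a$ from its initial value with probability at most $2\exp(-a^2/(2V+2Ba))$.

\begin{lemma}\label{nibble}
There is a packing of good blocks that leaves only $O(\ell)$ cells of $S_e\cap\Gamma$ uncovered, for every $e\notin X$.
\end{lemma}

\begin{proof}
Put
\[
k=2\ell,\quad \tau=n^{-3},\quad \delta=n^{-1/10},\quad \kappa=n^{-1/2},\quad \rho=(1+\delta)\tau,\quad q_t=(1-\rho)^t .
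\]
Let $T$ be least with $q_T\leq n^{-1/20}$, so that $\tau T\leq\log n$. We define random sets $\Gamma=\Gamma_0\supseteq\dots\supseteq\Gamma_T$. For a set $S$ of one or two cells of $\Gamma$, let
\[
d_t(S)=q_t^{1-k}\sum\{w(Q): S\subseteq Q,\ Q\setminus S\subseteq\Gamma_t\},
\]
where $Q$ ranges over good blocks. Abort at time $t$ if some $|d_t(e)-1|>\delta$ or some $d_t(e,f)>\kappa$. Otherwise select at most one {\em item}: each good block $Q\subseteq\Gamma_t$ with probability $\tau q_t^{1-k}w(Q)$, and each single cell $e\in\Gamma_t$ with probability $\tau(1+\delta-d_t(e))$. These probabilities sum to at most $\rho n^2<1$. Delete the cells of the selected item to obtain $\Gamma_{t+1}$.

Each cell of $\Gamma_t$ is deleted with probability exactly $\rho$, and each pair with probability at most $\tau\kappa$. By inclusion--exclusion, a small set $S\subseteq\Gamma_t$ survives the step with probability
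\begin{equation}\label{step}
(1-\rho)^{|S|}\bigl(1+O(\tau\kappa|S|^2)\bigr).
\end{equation}
The error factors over all steps multiply to $1+o(1)$. Hence, for small $S$, constant $r$ and distinct good blocks $Q_1,\dots,Q_r$,
\begin{align}
\mathbb{P}(\mbox{time $t$ is reached and } S\subseteq\Gamma_t)&\leq 2q_t^{|S|},\label{survive}\\
\mathbb{P}(Q_1,\dots,Q_r\mbox{ are all selected})&\leq 2\textstyle\prod_j w(Q_j),\label{spread}\\
\mathbb{P}(\mbox{time $T$ is reached and $r$ given cells lie in no selected block})&\leq 2(q_T+2\delta)^r.\label{left}
\end{align}
For \eqref{spread}, we may assume the blocks are disjoint. Prescribe the time $t_j$ at which $Q_j$ is selected. Its cells must survive until then, so it contributes a factor $q_{t_j}^k\cdot\tau q_{t_j}^{1-k}w(Q_j)$. Now sum over the times, using $\sum_t\tau q_t\leq1$. For \eqref{left} argue in the same way: each cell either survives to time $T$, contributing $q_T$, or is itself selected at some time $t$, contributing at most $2\delta\tau q_t$. From now on let $r=100$.

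\medskip\noindent{\bf The pair condition.}
For distinct cells $e,f$ and a small set $U$ of cells, we claim that
\begin{equation}\label{codeg}
\sum_{Q\ni e,f}w(Q)\,q_t^{-|Q\cap U|}\lesssim n^{2-\ell}q_T^{-8}\bigl(n+4|U|q_T^{-2}\bigr)^{\ell-3}\lesssim n^{-3/5}.
\end{equation}
Describe $Q$ by its colour and its steps $u_{j+1}-u_j$. Once the positions and directions of $e$ and $f$ are chosen, they determine either the colour and two steps, or three steps. One more step is determined because the steps sum to zero, leaving at most $\ell-3$ parameters. Moreover, $|Q\cap U|$ is at most twice the number of steps whose differences occur on edges of cells in $U$, and there are at most $4|U|$ possible such steps. This gives \eqref{codeg}.

Expand $d_t(e,f)^r$ as a sum over $Q_1,\dots,Q_r$. Apply \eqref{survive}, and then \eqref{codeg} with $U=\{e,f\}\cup Q_1\cup\dots\cup Q_{j-1}$ for $j=r,\dots,1$. The expectation of $d_t(e,f)^r$, on the event that time $t$ is reached, is $\lesssim n^{-3r/5}$. So the probability of reaching time $t$ with $d_t(e,f)>\kappa$ is $\lesssim n^{-10}$. By a union bound, whp the pair condition never fails.

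\medskip\noindent{\bf The single-cell condition.}
Until the process aborts, \eqref{step} shows that the conditional expected change of $d_t(e)$ in a step is $O(k^2\tau\kappa)$. The change is always $O(k\kappa)$, by the pair condition, and its expected absolute value is $O(k\tau)$. Thus the total drift and the total conditional variance are both $O(k^2\kappa\log n)$. Since $d_0(e)=1+O(n^{-1/3})$, Freedman's inequality shows that whp $|d_t(e)-1|\leq\delta$ for all $e$ and $t$. Hence whp the process does not abort.

\medskip\noindent{\bf The uncovered cells.}
By \eqref{left}, the probability of reaching time $T$ with $r$ cells of $S_e\cap\Gamma$ in no selected block is $O(n^{r/50-r/20})=O(n^{-3})$. So whp this happens for no $e$.

The selected blocks are disjoint, but may clash. A far pair lies in $O(\ell n^{\ell-3})$ blocks, so the blocks clashing with a given block have total weight $\lesssim n^{-1}$. All blocks together have weight $O(n^2)$, and those meeting $S_e$ have weight $O(n^{1/50})$. By \eqref{spread}, whp no selected block clashes with $r$ others, and for no $e$ are there $r$ disjoint clashing pairs of selected blocks, each with a member meeting $S_e$. Considering a maximal collection of such pairs, we see that at most $2r+2r^2$ selected blocks both meet $S_e$ and take part in a clash. Discarding all blocks that take part in a clash gives the required packing.
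\end{proof}

\begin{theorem}\label{exists}
There is an absolute constant $C$ such that $\mu'(\ell,n)=n-3$ whenever $\ell\geq4$, $n\equiv1\pmod{2\ell}$ and $n\geq\ell^C$.
\end{theorem}

\begin{proof}
Take the packing from Lemma~\ref{nibble}. For each uncovered $e\in\Gamma$ in turn, choose a candidate that shares no feature with the candidates already chosen. Only the $O(\ell)$ earlier choices made for cells of $S_e$ are relevant. Each has $O(\ell^2)$ features, and by Lemma~\ref{reserve}(i) each feature rules out at most one of the $K$ candidates for $e$. So a choice is always possible.

The cells still uncovered form a set $A\cup L$ with $L\subseteq X$. The set of all cells, the set $A$ and all blocks are admissible, so $L$ is admissible. Lemma~\ref{absorber} partitions $A\cup L$ into blocks of $\cA$. Good blocks, chosen candidates and blocks of $\cA$ do not clash with one another, so we have a packing that covers every cell. By Lemma~\ref{reform} and Theorem~\ref{old}, $\mu'(\ell,n)=n-3$. This contradicts the existence of the sequence of counterexamples fixed in Section~\ref{Sec:prelim}.
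\end{proof}

\section{Orthogonal systems of long cycles}\label{Sec:long}

We now drop the assumption $\ell=n^{o(1)}$, and let $n=2\ell N+1$. As with the balanced sets used in \cite{BCP}, we close our cycles by making pairs of nearly equal differences cancel.

\begin{lemma}\label{cores}
Let $\ell\geq 8$, and let $h\in\{2,4,5,7\}$ be congruent to $\ell$ modulo $4$. The differences of $\Z_n$ can be partitioned into pairs $\{\pm x,\pm(x+1)\}$ and $N$ sets of size $h$, called {\em cores}, each of which can be signed to have sum $0$ or $2$.
\end{lemma}

\begin{proof}
Each core will consist of one or two {\em wide} pairs $\{x,x+2\}$, together with a triple $\{x,y,x+y\}$ if $\ell$ is odd. In that case, by \cite{OKeefe,Skolem}, either $[1,3N]$ or $[1,3N-1]\cup\{3N+1\}$ can be partitioned into $N$ such triples. If the latter set is used, take $\{3N,3N+2\}$ as a wide pair. If the number of wide pairs still needed is odd, take $\{\ell N-1,\ell N+1\}$, noting that $\ell N+1=-\ell N$ in $\Z_n$. The unused differences form an interval. Obtain the remaining wide pairs two at a time from its first integers, and divide the rest into consecutive pairs.
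\end{proof}

We use the following form of the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES}; see \cite[Theorem 1.1]{HS}. Choose several bijections independently and uniformly, and call an event {\em atomic} if it prescribes some of their values. Two atomic events are {\em neighbours} if they involve a common argument or a common value of the same bijection. If, in a collection of atomic events, the neighbours of each event (including itself) have total probability at most $1/4$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{uniform}]
By Theorem~\ref{exists}, and by decreasing $c$, we may assume that $\ell$ and $N$ exceed any fixed constant. Take the partition in Lemma~\ref{cores}. Then $k=(\ell-h)/2$ is even, and there are $M=kN\geq n/8$ consecutive pairs.

Let $m=\lfloor c\min\{n,N^2\}\rfloor$. For each of $m$ colours, independently choose a uniform bijection from $[1,N]\times\Z_k$ to the smaller elements of these pairs. This assigns {\em variables} $x_j$, $j\in\Z_k$, to each core in each colour. For each core, fix $\epsilon_j\in\{0,1\}$ so that $\sum_j(2\epsilon_j-1)$ is the negative of its signed sum. Form a walk that starts at $x_1$ and, for $j=1,\dots,k$, takes the two steps
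\[
x_{j+1}+\epsilon_{j+1},\qquad -(x_j+1-\epsilon_j).
\]
Insert the $h$ signed elements of the core as single steps, just before the steps for $j=10,20,\dots,10h$. The walk is closed and has length $\ell$. The $N$ walks of a colour use each difference once.

Up to additive constants, every vertex is $x_j$ or $x_j+x_{j+1}$. A non-core edge is, again up to constants, $\{x_b,x_b+x_a\}$ with $b=a\pm1$. We call $x_a$ its {\em difference variable} and $x_b$ its {\em position variable}. A core edge has a fixed difference, and only a position variable.

A {\em defect} is either a coincidence of two vertices of a walk, or a translation taking two edges $e,f$ of a walk to two edges $e',f'$ of a walk of another colour. If there are no defects, the walks generate $m$ mutually orthogonal cyclic systems. Each possible defect is a disjoint union of atomic events involving at most eight variables. We claim that, conditional on any value of a variable $x_j$, the expected number of defects involving $x_j$ is
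\begin{equation}\label{defects}
O(\ell/n+m/n+m\ell^2/n^2).
\end{equation}
Note that, given the values of boundedly many variables, any other variable takes each value with probability $O(1/n)$.

Vertices at distance one or two along a walk never coincide. Any two other vertices differ by an expression in at least two variables, with coefficients $\pm1$. Coincidences therefore contribute $O(\ell/n)$.

Next fix one of the $O(1)$ edges $e$ involving $x_j$, reveal its variables, and fix a second colour. Exactly one edge $e'$ of that colour has the same difference as $e$. Revealing which edge this is reveals at most its difference variable. Call $f$ {\em close} if it shares a variable with $e$, and define this for $f'$ and $e'$ likewise. There are $O(1)$ close edges in each walk. Since $f$ and $f'$ have the same difference, they are both non-core edges or both the same core edge.
\begin{enumerate}
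\item[{\bf (i)}] {\em They are non-core edges, and one is not close.} Its two variables are determined by the other variables involved. So each of the $O(\ell^2)$ choices of $f,f'$ has probability $O(n^{-2})$.
\item[{\bf (ii)}] {\em They are non-core edges, and both are close.} There are $O(1)$ choices. If the difference variable of $f'$ is not that of $e'$, it is determined by $f$. Otherwise $e'$ and $f'$ have distinct position variables, whose difference is determined by $e$ and $f$. In either case the probability is $O(1/n)$.
\item[{\bf (iii)}] {\em They are core edges.} There are $O(1)$ choices. If one is not close, its position variable is determined by the other variables involved. If both are close, then $e$ and $e'$ are non-core edges, and one of the $O(1)$ edges sharing a variable with $f'$ must have the difference of $e$. Both events have probability $O(1/n)$.
\end{enumerate}
Summing over the second colour proves \eqref{defects}.

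For $c$ small enough and $N$ large enough, \eqref{defects} is at most $1/100$. So the atomic events that assign a given value to a given variable have total probability at most $1/(100M)$. Hence those involving a given argument, or a given value, of one bijection have total probability at most $1/100$. The neighbours of any event have total probability at most $16/100$, and the local lemma gives a choice with no defects.
\end{proof}

\section{Concluding remarks}\label{Sec:conc}

The following upper bounds show that the hypotheses of Theorem~\ref{exists} on the residue of $n$ and on $\ell$ are necessary. Together with that theorem, they prove Theorem~\ref{main}.

\begin{lemma}
If $n\not\equiv1\pmod{2\ell}$, then $\mu'(\ell,n)\leq(n-1)/2$. If $n\equiv1\pmod 6$ and $n\geq7$, then $\mu'(3,n)\leq n-5$.
\end{lemma}

\begin{proof}
We may assume that a cyclic system exists, so that $n$ is odd and $2\ell$ divides $n(n-1)$. In such a system, a cycle whose stabilizer has order $t$ uses $\ell/t$ differences, and the orbits of cycles partition the $(n-1)/2$ differences.

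If $n\not\equiv1\pmod{2\ell}$, some prime $p$ divides both $\ell$ and $n$. As $p$ does not divide $(n-1)/2$, every cyclic system has a cycle with $p\mid t$. A translate of this cycle contains both $\{0,d\}$ and $\{n/p,n/p+d\}$ for some $d\in[1,(n-1)/2]$. Orthogonal systems must have different values of $d$.

If $\ell=3$ and $n\equiv1\pmod6$, every stabilizer is trivial. So the third vertex of the triangle through $\{0,1\}$ avoids the five distinct points $0,1,-1,2,1/2$. Orthogonal systems must have different third vertices.
\end{proof}

Our results leave three gaps. We have not determined $\mu'(3,n)$. For $\ell^2\leq n<\ell^C$ with $n\equiv 1\pmod{2\ell}$, we obtain only the order of magnitude of $\mu'(\ell,n)$; some lower bound on $n$ is needed for the exact result, since $\mu'(4,17)=10$ by \cite{BCP}. Finally, when $n=o(\ell^2)$, the bound in Theorem~\ref{uniform} is no longer linear in $n$.

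\begin{question}
Is there a constant $c>0$ such that $\mu'(\ell,n)\geq cn$ for all $\ell\geq4$ and all $n>1$ with $n\equiv1\pmod{2\ell}$?
\end{question}

\end{document}
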